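# Sharp discrepancy bounds for deterministic random walks on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the rotor-router model can deviate from the random walk on a general graph. On every graph with $n$ vertices and maximum degree $d$, the lazy rotor-router deviates by $O(d\sqrt{\log n})$ at every vertex and time, and this order is attained. The previous general load-balancing guarantee for this process was $O(d\min\{\sqrt{\log n/\mu},\sqrt n\})$, where $\mu$ is the spectral gap. For the larger class of cumulatively fair schemes, the sharp order is $d\log n$. We also show that the Cooper–Spencer constant-discrepancy theorem holds on every graph whose balls have size $\exp(O(r^\alpha))$ with $\alpha<2/3$, and can fail at $\alpha=2/3$.

## 1. Introduction

In the *rotor-router* model, or Propp machine, each vertex has a cyclic order on its outgoing edges, called *ports*. In each round it sends all its chips through successive ports, continuing where it last stopped. We consider the two standard versions on a connected simple graph $G$ with at least two vertices and maximum degree $\Delta<\infty$.

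* **Lazy version.** Each vertex $y$ has $\deg y$ additional loop ports. The initial configuration is arbitrary.
* **Bipartite version.** $G$ is bipartite, there are no loops, and all chips start on one side.

Some such condition is needed: without loops, a load imbalance of order $n$ can persist on an $n$-cycle [4].

Let $X_t$ be the configuration at time $t$, and let $P$ be the transition matrix of the walk that chooses a uniformly random port. The *deviation*, or single-vertex discrepancy, at $(x,T)$ is
$$|X_T(x)-(X_0P^T)(x)|.$$
For given cyclic orders, $\operatorname{dev}(G)$ denotes its supremum over $x$, $T$, and the initial chips and rotor positions. The letters $c,C$ denote positive absolute constants, and logarithms are natural.

### Previous results

**Infinite graphs.** Cooper and Spencer [8] proved that $\operatorname{dev}(\mathbb Z^k)<\infty$. Cooper, Doerr, Spencer and Tardos [7] found the exact constant for $\mathbb Z$. Cooper, Doerr, Friedrich and Spencer [6] showed that the deviation at time $T$ can have order $\sqrt T$ on regular trees of degree at least three. They posed the problem of determining which graphs have bounded deviation.

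**Finite graphs.** Let $G$ be $d$-regular with $n$ vertices and spectral gap $\mu$. The *imbalance* is the maximum load minus the minimum load. The linear process reduces an initial imbalance $K_0$ to $1$ in $T_*=O(\log(K_0n)/\mu)$ rounds. From then on, a discrete process has imbalance at most one plus twice its maximum deviation.

* Rabani, Sinclair and Wanka [12] proved deviation $O(d\log n/\mu)$. Shiraga, Yamauchi, Kijima and Yamashita [15] refined this to $O(d\,t_{\rm mix})$.
* Friedrich, Gairing and Sauerwald [9] introduced *bounded-error diffusions*. They proved deviation $O(1)$ on tori of fixed dimension and $O(\log^{3/2}n)$ on hypercubes. Akbari and Berenbrink [1] transferred these bounds to the rotor-router.
* Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uznański [4] proved imbalance
$$O\bigl(d\min\{\sqrt{\log n/\mu},\ \sqrt n\}\bigr)\tag{1}$$
after $O(T_*)$ rounds for all *cumulatively fair* schemes. These include the lazy rotor-router and the *round-down scheme*, which sends $\lfloor X_t(y)/2d\rfloor$ chips to each neighbour and keeps the rest. To my knowledge, (1) is the best general bound for these two processes at that time scale.

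Certain specially designed schemes reach imbalance $O(d)$ [2, 4]. Randomized rounding achieves $O(\sqrt{d\log n})$ on all regular graphs [13, 14]. Whether it can be derandomized without loss was asked in [9] and treated there for tori and hypercubes.

### New results

**Theorem 1 (finite graphs).** Let $G$ have $n$ vertices.

(a) For all cyclic orders and initial states, the lazy rotor-router satisfies
$$|X_T(x)-(X_0P^T)(x)|\le C\deg(x)\sqrt{\log n}\qquad\text{for all }x,T.$$
The bipartite version satisfies the same bound with an extra factor $\Delta^{3/4}$. A bounded-error diffusion with error bound $\Lambda$ has deviation at most $C\Lambda\Delta\sqrt{\log n}$.

(b) Let $3\mid d$ and let $R\ge C$ be an integer. There is a $d$-regular graph on $n=\frac{2d}3(3\cdot2^R-2)$ vertices on which both versions, with suitable cyclic orders, have $\operatorname{dev}(G)\ge c\,d\sqrt{\log(n/d)}$.

Thus the order $d\sqrt{\log n}$ is optimal for the lazy rotor-router when $d\le n^{1-\varepsilon}$. For bounded degree it matches the randomized guarantee. The main new assertion is (a). Part (b) is a finite version of the tree example of [6].

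**Theorem 2 (cumulatively fair schemes).** Let $G$ be $d$-regular on $n$ vertices, with $d^\circ$ loops added at each vertex, where $d\le d^\circ=O(d)$.

(a) Every cumulatively $\delta$-fair scheme has deviation
$$O\Bigl(d\sqrt{\log n}\,\bigl(\delta+\sqrt{\log(2/\mu)}\bigr)\Bigr)=O\bigl((\delta+1)\,d\log n\bigr).$$

(b) For every even $d$ and integer $N\ge C$, there is a $d$-regular graph on $n=Nd/2$ vertices on which the round-down scheme attains deviation $c\,d\log(n/d)$.

So in (1), $1/\mu$ can be replaced by $\log(2/\mu)$ and $\sqrt n$ by $\log n$. For the rotor-router, $\mu$ disappears altogether.

For the next theorem, let $B(y,r)$ be the ball of radius $r$ about $y$, and put $v(r)=\log\sup_y|B(y,r)|$.

**Theorem 3 (growth threshold).**

(a) For every finite or infinite $G$, both versions and all cyclic orders,
$$\operatorname{dev}(G)\le C\Delta^2\sum_{r\ge1}\frac{v(r)^{3/2}}{r^2}.$$

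(b) Let $\omega:[1,\infty)\to[1,\infty)$ have $\omega(1)=1$, with $\omega(r)/\sqrt r$ nondecreasing and $\omega(r)/r$ nonincreasing. Suppose $\sum_r\omega(r)^{3/2}/r^2=\infty$. Then there is a tree of maximum degree $3$ with $v(r)\le C\omega(r)$ and $\operatorname{dev}(G)=\infty$, for both versions and all cyclic orders.

The critical growth is therefore $\exp(r^{2/3})$. In particular, the Cooper–Spencer theorem holds on all Cayley graphs of polynomial growth. It also holds on every connected subgraph of $\mathbb Z^k$, such as a percolation cluster, with a constant depending only on $k$.

Finally, say that $G$ has the *unique-neighbour property* if, for every finite nonempty vertex set $S$, some vertex outside $S$ has exactly one neighbour in $S$. Leafless trees and all Cartesian products $G'\times\mathbb Z$ have this property. The quantity $\Psi$, defined in (2) below, depends only on the random walk.

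**Theorem 4 (exact criterion).** If $G$ has the unique-neighbour property, then for either version and all cyclic orders,
$$\frac1{2\Delta}\sup_x\Psi(x)\le\operatorname{dev}(G)\le2\Delta\sup_x\Psi(x).$$

Theorem 3 answers the question of [6] sharply in terms of volume growth. An if-and-only-if criterion is claimed only for the graphs of Theorem 4. All our lower bounds concern deviation, not the imbalance at time $T_*$.

### Method

The key idea of [7] is that the rounding errors at a vertex have bounded partial sums. The vertex therefore contributes only the *variation in time* of its influence. A parity-forcing theorem then shows that all vertices can be made to contribute at once.

In [6, 7, 9] the variation is controlled through unimodality, which is not available on general graphs. We control it by entropy. The entropy bound on spatial gradients is standard (see [3]). Our bound on time differences is a discrete-time counterpart of a thermodynamic uncertainty relation, in the form given by Nishiyama and Hasegawa [11]. Both bounds are proved below.

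## 2. Summation by parts

We work with a connected, locally finite network on a vertex set $V$, with symmetric weights $w(y,z)\ge0$ and loops allowed. Put
$$m(y)=\sum_zw(y,z),\qquad P(y,z)=w(y,z)/m(y).$$
For a rotor-router, $w(y,z)$ is the number of ports from $y$ to $z$.

Fix $q\in\{1,2\}$ and $a>0$ such that
$$P^q(y,y)\ge a\quad\text{for all }y.$$
In the lazy version take $(q,a)=(1,\frac12)$. In the bipartite version take $(q,a)=(2,1/\Delta)$.

For finitely supported functions write
$$\langle u,g\rangle=\sum_ym(y)u(y)g(y),\qquad \|u\|=\sum_ym(y)|u(y)|,$$
$$\nabla u(y,z)=u(z)-Pu(y),\qquad\|\nabla u\|=\sum_{y,z}w(y,z)|\nabla u(y,z)|.$$
Then $\|Pu\|\le\|u\|$ and $\|\nabla u\|\le2\|u\|$.

Define the heat kernel
$$h_t^x(z)=P^t(x,z)/m(z)=P^t(z,x)/m(x),$$
with $h_t^x=0$ for $t<0$. For $t\ge0$ we have $h^x_{t+1}=Ph^x_t$ and $\|h_t^x\|=1$. We omit $x$ when it is clear. Set
$$\Psi_T(x)=\sum_{t=0}^{T-1}\|\nabla(h_t-h_{t-q})\|,\qquad\Phi_T(x)=\sum_{t=1}^{T}\|h_t-h_{t-1}\|,\tag{2}$$
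and let $\Psi,\Phi$ be the limits as $T\to\infty$.

Call $(X_t)$ a *$(\Lambda,\Gamma)$-process* if
$$X_{t+1}(z)=\bigl((X_t-\rho_t)P\bigr)(z)+\rho_t(z)+\sum_ye_t(y,z),\tag{3}$$
where $|\rho_t(y)|\le\Gamma m(y)$ and $\sum_ze_t(y,z)=0$, and the sums $E_t=e_t+e_{t-q}+e_{t-2q}+\cdots$ satisfy $|E_t(y,z)|\le\Lambda w(y,z)$. Terms with negative index are zero.

**Lemma 5.** A $(\Lambda,\Gamma)$-process satisfies
$$\begin{aligned}\frac{X_T(x)-(X_0P^T)(x)}{m(x)}={}&\sum_{s<T}\sum_{y,z}E_s(y,z)\,\nabla(h_{T-1-s}-h_{T-1-s-q})(y,z)\\&+\sum_{s<T}\sum_y\rho_s(y)\,(h_{T-1-s}-h_{T-s})(y).\end{aligned}\tag{4}$$
Hence its deviation at $x$ is at most $m(x)\bigl(\Lambda\Psi(x)+\Gamma\Phi(x)\bigr)$, with the second term absent if $\Gamma=0$.

*Proof.* Telescoping gives
$$X_T-X_0P^T=\sum_{s<T}(X_{s+1}-X_sP)P^{T-1-s}.$$
Insert (3) and use $P^t(z,x)=m(x)h_t(z)$. The $\rho$ terms give the second line of (4). Since $\sum_ze_s(y,z)=0$, the other terms give $\sum_{s,y,z}e_s(y,z)\nabla h_{T-1-s}(y,z)$. Substitute $e_s=E_s-E_{s-q}$ and regroup. All sums are finite by local finiteness. ∎

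The schemes in the introduction fit this definition as follows.

**Rotor-routers are $(1,0)$-processes.** Let $e_t(y,z)$ be the number of chips sent from $y$ to $z$ in round $t$, minus $X_t(y)P(y,z)$. After $y$ has sent $j$ chips in total, each port has carried $\lfloor j/m(y)\rfloor$ or $\lceil j/m(y)\rceil$ of them. Thus $|\sum_{s\le t}e_s(y,z)|\le w(y,z)$. In the bipartite version, $y$ is occupied only at times of one parity, so $E_t(y,z)$ is either this sum or zero.

**Bounded-error diffusions are $(\Lambda,0)$-processes.** In [9], edges have weight $1$ and $w(y,y)=2\Delta-\deg y$, so we take $(q,a)=(1,\frac12)$. By definition,
$$X_{t+1}(y)=(X_tP)(y)+\sum_{z\sim y}\epsilon_t(y,z),$$
where $\epsilon_t$ is antisymmetric and $|\sum_{s\le t}\epsilon_s(y,z)|\le\Lambda$. Take $e_t(y,z)=\frac12\epsilon_t(z,y)$ on edges and $e_t(y,y)=\frac12\sum_{z\sim y}\epsilon_t(y,z)$. The bound on loops holds because $w(y,y)\ge\deg y$.

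**Cumulatively $\delta$-fair schemes are $(\delta,m/d)$-processes.** Here $m=d+d^\circ$ and $(q,a)=(1,\frac12)$. The definition in [4] has two requirements:

* every port of $y$ receives at least $\lfloor X_t(y)/m\rfloor$ chips in round $t$;
* the cumulative flows through any two non-loop ports of $y$ differ by at most $\delta$.

As in [4], we split off a bounded remainder. Let $k_t(y)$ be the average flow through the $d$ non-loop ports in round $t$. On edges, let $e_t(y,z)$ be the flow minus $k_t(y)$. Put $e_t(y,y)=0$ and $\rho_t=X_t-mk_t$. Then (3) holds and $|E_t|\le\delta$ on edges. Also $0\le k_t-\lfloor X_t/m\rfloor\le m/d$, so $|\rho_t|\le m^2/d$.

For the round-down scheme, $e_t=0$ and $\rho_t=X_t\bmod m$.

## 3. Entropy estimates

Define
$$H_t^x=-\sum_zm(z)h_t^x(z)\log\bigl(m(x)h^x_t(z)\bigr),\qquad H(t)=\sup_xH_t^x.$$
Then $H_0^x=0$. If $V$ is finite, Jensen's inequality gives
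$$H(t)\le L:=\log\frac{\sum_ym(y)}{\min_ym(y)}.\tag{5}$$

For $j\ge1$, consider the two probability measures on pairs
$$\alpha(y,z)=m(y)P^j(y,z)h_t(z),\qquad\alpha'(y,z)=m(y)P^j(y,z)h_{t+j}(y).$$
By reversibility, their relative entropy is $\sum\alpha\log(\alpha/\alpha')=H_{t+j}-H_t$. In particular $H_t$ is nondecreasing.

Relative entropy is at least $\frac12(\sum|\alpha-\alpha'|)^2$, by Pinsker's inequality. It is also at least $\sum(\sqrt\alpha-\sqrt{\alpha'})^2$, because $-\log s\ge1-s$. Therefore
$$\|\nabla h_t\|^2\le2(H_{t+1}-H_t),\tag{6}$$
$$\sum_{y,z}m(y)P^q(y,z)\Bigl(\sqrt{h_t(z)}-\sqrt{h_{t+q}(y)}\Bigr)^2\le H_{t+q}-H_t.\tag{7}$$

**Lemma 6.** For integers $0\le M<N$,
$$\|h_{qN}-h_{q(N-1)}\|\le\min\left\{\frac1{\sqrt{aN}},\ \frac{\sqrt{H_{qN}-H_{qM}}}{a(N-M)}\right\}.$$

*Proof.* Put $K=P^q$, $\kappa(y,z)=m(y)K(y,z)$ and $u_s=h_{qs}$. The weights $\kappa$ are symmetric. For every function $g$ and real $b$,
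$$a\sum_zK(y,z)(g(z)-g(y))^2\le K(g^2)(y)-(Kg(y))^2\le\sum_zK(y,z)(g(z)-b)^2.\tag{8}$$
The middle expression is a variance, which gives the right inequality. It equals $\frac12\sum_{z,z'}K(y,z)K(y,z')(g(z)-g(z'))^2$. Keeping only the terms with $z=y$ or $z'=y$ gives the left inequality.

Let $f=\operatorname{sign}(u_{N-1}-u_N)$, $g_s=K^{N-1-s}f$ and $I=\|u_{N-1}-u_N\|$. Since $K$ is self-adjoint, for *every* $0\le s<N$,
$$I=\langle u_s,g_s-Kg_s\rangle=\frac12\sum_{y,z}\kappa(y,z)\bigl(u_s(z)-u_s(y)\bigr)\bigl(g_s(z)-g_s(y)\bigr).$$
By Cauchy–Schwarz, $I\le\sqrt{A_sB_s}$, where (with $0/0=0$)
$$A_s=\frac12\sum_{y,z}\kappa(y,z)\frac{(u_s(z)-u_s(y))^2}{u_s(y)+u_s(z)},$$
$$B_s=\frac12\sum_{y,z}\kappa(y,z)\bigl(u_s(y)+u_s(z)\bigr)\bigl(g_s(z)-g_s(y)\bigr)^2.$$

We have $A_s\le\frac12\sum\kappa(y,z)(u_s(y)+u_s(z))=1$. Also, apply (8) with $g=\sqrt{u_s}$ and $b=\sqrt{u_{s+1}(y)}$, and then (7). This gives
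$$A_s\le\sum_{y,z}\kappa(y,z)\bigl(\sqrt{u_s(z)}-\sqrt{u_s(y)}\bigr)^2\le\frac{H_{q(s+1)}-H_{qs}}a.$$

By the symmetry of $\kappa$, inequality (8), and $Kg_s=g_{s-1}$,
$$aB_s\le\langle u_s,K(g_s^2)-(Kg_s)^2\rangle=\langle u_{s+1},g_s^2\rangle-\langle u_s,g_{s-1}^2\rangle.$$
This telescopes, so $\sum_{s=M}^{N-1}B_s\le\langle u_N,f^2\rangle/a\le1/a$. A second application of Cauchy–Schwarz gives
$$(N-M)I\le\Bigl(\frac1a\sum_{s=M}^{N-1}A_s\Bigr)^{1/2}.$$
The two bounds on $A_s$ give the two claims, taking $M=0$ for the first. ∎

**Proposition 7.** For every $x$,
$$\Psi(x)\le4+\sum_{N\in\{1,2,4,\dots\}}\min\left\{4\sqrt{\frac Na},\ \frac{2H(qN)}{a\sqrt N}\right\}.\tag{9}$$
If $V$ is finite, then $\Psi(x)\le4+20a^{-3/4}\sqrt L$.

*Proof.* The terms with $t<q$ in (2) contribute at most $4$. Split the remaining times into blocks $qN\le t<2qN$, with $N$ a power of two. For such a block put
$$\nu(y)=m(y)\bigl(h^x_{qN}(y)-h^x_{qN-q}(y)\bigr).$$
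The Markov property gives $h_t^x-h_{t-q}^x=\sum_y\nu(y)h^y_{t-qN}$. The block therefore contributes at most
$$\|h_{qN}^x-h^x_{qN-q}\|\cdot\sup_y\sum_{s=0}^{qN-1}\|\nabla h_s^y\|.$$
The last sum is at most $2qN$. By (6) and Cauchy–Schwarz, it is also at most $\sqrt{2qN\,H(qN)}$. Multiplying these by the respective bounds of Lemma 6, with $M=0$, proves (9).

In the finite case, replace $H(qN)$ by $L$. The two expressions in the minimum agree at $N=L/(2\sqrt a)$, where they equal $2\sqrt2\,a^{-3/4}\sqrt L$. On either side of this point the summands decay geometrically with ratio $2^{-1/2}$. Finally, $4\sqrt2/(1-2^{-1/2})<20$. ∎

## 4. Upper bounds

**Proof of Theorem 1(a).** In all three cases $L\le2\log n$ and $\Gamma=0$. Apply Lemma 5 and Proposition 7. ∎

**Remark (general reversible chains).** Let $P$ be a finite irreducible reversible chain with $P(y,y)\ge\frac12$ and stationary law $\pi$. Let $Q$ be the least positive value of $\pi(y)P(y,z)$. By Tijdeman's theorem [16], each $y$ can route its chips so that, for all $j$ and $z$, the number of its first $j$ chips sent to $z$ is within $1$ of $jP(y,z)$. With $w(y,z)=\pi(y)P(y,z)/Q$, this is a $(1,0)$-process. Its deviation at $x$ is therefore at most
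$$C\,\frac{\pi(x)}Q\sqrt{\log(1/\pi_{\min})}.$$
For symmetric $P$ with nonzero entries at least $p$, this is $O(p^{-1}\sqrt{\log n})$. Kijima, Koga and Makino [10] asked for deviation polynomial in the input size on combinatorial state spaces. This was obtained in [15] for rapidly mixing chains. For symmetric chains with inverse-polynomial $p$, no mixing assumption is needed.

**Proof of Theorem 2(a).** Here $L=\log n$, $m=O(d)$ and $\Gamma=O(1)$. By Lemma 5 and Proposition 7, the first bound follows from
$$\Phi(x)\le C\sqrt{L\log(2/\mu)}.\tag{10}$$

Put $D_t=\|h_t-h_{t-1}\|$, which is nonincreasing for $t\ge1$. Let $N_0$ be the least power of two that is at least $\max\{2,L\}$. Let $N_1$ be the least power of two that is at least $2N_0/\mu^2$.

*Small times.* Lemma 6 gives $D_t\le\sqrt{2/t}$, so $\sum_{1\le t<N_0}D_t\le C\sqrt L$.

*Intermediate times.* There are at most $2\log_2(2/\mu)$ powers of two $N$ in $[N_0,N_1)$. For each, Lemma 6 with $M=N/2$ gives
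$$\sum_{N\le t<2N}D_t\le ND_N\le4\sqrt{H_N-H_{N/2}}.$$
The entropy differences sum to at most $L$. By Cauchy–Schwarz, these times contribute at most $4\sqrt{2L\log_2(2/\mu)}$.

*Large times.* The nontrivial eigenvalues of $P$ lie in $[0,1-\mu]$. Comparing the $\ell^1(m)$ and $\ell^2(m)$ norms gives $D_t\le e^{L/2}(1-\mu)^{t-1}$. Since $\mu(N_1-1)\ge N_0/\mu\ge L/2+1/\mu$, we get $\sum_{t\ge N_1}D_t\le e^{-1/\mu}/\mu\le1$.

This proves (10).

Finally, Cauchy–Schwarz along a path shows that $(\max f-\min f)^2\le n\sum_{\text{edges }yz}(f(y)-f(z))^2$ for every $f$. The variational formula for the gap then gives $1/\mu\le n^2m=O(n^3)$. Hence $\log(2/\mu)=O(\log n)$. ∎

**Proof of Theorem 3(a).** The function $v$ is nondecreasing and subadditive, and $v(r)\ge\log(\Delta+1)$. We first show that, for all integers $r,t\ge1$,
$$H(t)\le8v(r)+8t\,v(r)^2/r^2.\tag{11}$$
This is a standard use of the Carne–Varopoulos bound [5], which holds on every network:
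$$P^t(x,z)\le2\sqrt{m(z)/m(x)}\,\exp\bigl(-\operatorname{dist}(x,z)^2/2t\bigr).$$

Let $Z$ have law $P^t(x,\cdot)$ and Shannon entropy $S$. Put $Y=\operatorname{dist}(x,Z)$ and $A=S+\log(2\Delta)$. Since $m(z)/m(x)\le\Delta$, we have $H_t^x\le A$. Taking logarithms and expectations in the Carne–Varopoulos bound gives $\mathbb EY^2\le2tA$.

Define $\nu(z)=e^{-2jv(r)}$, where $j=1+\lfloor\operatorname{dist}(x,z)/r\rfloor$. Since $|B(x,jr)|\le e^{jv(r)}$, we have $\sum_z\nu(z)\le\sum_{j\ge1}e^{-jv(r)}\le1$. Gibbs' inequality gives
$$S\le-\mathbb E\log\nu(Z)\le2v(r)\bigl(1+\mathbb EY/r\bigr).$$
Since $\log(2\Delta)\le2v(r)$, it follows that
$$A\le4v(r)+\frac{2v(r)}r\sqrt{2tA}\le4v(r)+\frac A2+\frac{4t\,v(r)^2}{r^2}.$$
This proves (11).

Put $t_i=4^i/v(2^i)$ for $i\ge0$. Then $t_0<2$ and $2\le t_{i+1}/t_i\le4$. For a power of two $N$, let $i$ be least with $N\le t_i$. Then $t_i/4<N\le t_i$, so each $i$ is used at most twice. By (11) with $r=2^i$, we have $H(qN)\le24v(2^i)$. Hence
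$$\frac{H(qN)}{\sqrt N}\le48\,\frac{v(2^i)^{3/2}}{2^i}\le192\sum_{2^i\le r<2^{i+1}}\frac{v(r)^{3/2}}{r^2}.$$
By (9), $\Psi(x)\le Ca^{-1}\sum_rv(r)^{3/2}/r^2$. Lemma 5 finishes the proof. ∎

## 5. Forcing

We now extend the forcing theorems of [6, 7]. Assume the weights are integers. Call a finite set $S$ *exposed* if, for every nonempty $S'\subseteq S$, there is a vertex $z\notin S'$ with $\sum_{y\in S'}w(y,z)=1$.

Fix $x$ and $T\ge1$. Call a pair $(y,t)$ with $t\ge0$ *active* if $\operatorname{dist}(x,y)+t\le T$. In the bipartite version, require also that $\operatorname{dist}(x,y)+t\equiv T\pmod2$.

**Lemma 8.** Suppose $B(x,T-1)$ is exposed. Consider either version of the rotor-router with given initial rotors, or the round-down scheme. Prescribe residues $\beta_t(y)\in\{0,\dots,m(y)-1\}$ at the active pairs. Then some admissible initial configuration with finitely many chips has $X_t(y)\equiv\beta_t(y)\pmod{m(y)}$ at every active pair.

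*Proof.* Set $\beta=0$ at all other pairs. Suppose a vertex $z$ has had the prescribed residues up to time $t$, and $X_t(z)=m(z)k_t(z)+\beta_t(z)$. Then it sends $w(z,y)k_t(z)+\xi_t(z,y)$ chips to $y$. Here the integer $\xi_t(z,y)$ depends only on the prescribed residues and the initial rotor.

We therefore solve the system
$$m(y)k_{t+1}(y)+\beta_{t+1}(y)=\sum_z\bigl(w(z,y)k_t(z)+\xi_t(z,y)\bigr)\tag{12}$$
for $y\in B(x,T-1)$ and $0\le t<T$. The unknowns are the integers $k_t(z)$ with $z\in B(x,T)$ and $0\le t\le T$.

By removing one vertex at a time and reversing the order, we can list $B(x,T-1)$ as $y_1,y_2,\dots$ with the following property. For each $i$ there is a vertex $z_i\notin\{y_1,\dots,y_i\}$ with $w(z_i,y_i)=1$ and $w(z_i,y_j)=0$ for $j<i$.

Start with $k\equiv0$. At stage $i$, adjust $k_0(z_i),\dots,k_{T-1}(z_i)$ to satisfy the $T$ equations at $y_i$. This is possible because their coefficients are $1$. These unknowns do not occur in the equations at any earlier $y_j$. So (12) has an integer solution. Adding the same constant to all unknowns preserves (12), so we may assume $k\ge0$.

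Put $X_0(z)=m(z)k_0(z)+\beta_0(z)$ if $(z,0)$ is active, and $X_0(z)=0$ otherwise. If $(y,t+1)$ is active, then so is $(z,t)$ whenever $w(z,y)>0$. Induction on $t$, using (12), gives $X_t=mk_t+\beta_t$ at all active pairs. ∎

**Proposition 9.** Suppose $B(x,T-1)$ is exposed. For any cyclic orders, the rotor-router attains deviation at least
$$\frac{m(x)}{2\max_ym(y)}\,\Psi_T(x)$$
at $(x,T)$. On a regular graph, the round-down scheme attains deviation at least $\frac{m-1}2\Phi_T(x)$.

*Proof.* Fix the initial rotors. Let $F_y(j,z)$ be the number of the first $j$ chips leaving $y$ that go to $z$, minus $jP(y,z)$. This has period $m(y)$ in $j$. At an active pair,
$$E_s(y,z)=F_y(j_s(y),z),\qquad j_s(y)=X_0(y)+\dots+X_s(y).$$
By Lemma 8, the residues of all these $j_s(y)$ modulo $m(y)$ can be chosen independently.

Put $U_s=\nabla(h_{T-1-s}-h_{T-1-s-q})$. If $(y,s)$ is not active, then $U_s(y,z)=0$ whenever $w(y,z)>0$. An active pair contributes $\sum_zF_y(j_s(y),z)U_s(y,z)$ to (4).

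Since $\sum_zP(y,z)U_s(y,z)=0$, this contribution changes by exactly $U_s(y,z)$ when $j_s(y)$ advances past a port to $z$. Its maximum minus its minimum is therefore at least
$$\max_{z:\,w(y,z)>0}|U_s(y,z)|\ge\frac1{m(y)}\sum_zw(y,z)|U_s(y,z)|.$$

Choose one configuration that maximizes all contributions and one that minimizes them all. Their signed deviations differ by at least $m(x)\Psi_T(x)/\max_y m(y)$. One of the two has at least half this absolute value.

For the round-down scheme, use the second line of (4) and choose each $\rho_s(y)$ from $\{0,m-1\}$. The two extreme signed deviations differ by $(m-1)\Phi_T(x)$. ∎

**Proof of Theorem 4.** Every finite set is exposed. Combine Lemma 5 with Proposition 9 and let $T\to\infty$. ∎

## 6. Lower bounds

Let $\ell_1\le\ell_2\le\cdots$ be positive integers with
$$\ell_i\le2(i/j)\ell_j\qquad(i\ge j).\tag{13}$$
Put $R_0=0$ and $R_j=\ell_1+\dots+\ell_j$. Build a tree whose root $o$ has three children. Vertices at depths $R_1,R_2,\dots$ have two children, and all other vertices have one.

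**Lemma 10.** On this tree, in either version,
$$\Psi_T(o)\ge c\sum_{j:\ Cj\ell_j^2\le T}\frac1{\sqrt j\,\ell_j}.$$

*Proof.* The depth $Y_t$ of the walk started at $o$ is a birth-and-death chain. For $R_{s-1}\le r<R_s$, the conductance between levels $r$ and $r+1$ is $\gamma_r=3\cdot2^{s-1}$. The total $m$-weight of level $r$ is $M_r\le6\cdot2^s$. Let $\tau_j$ be the hitting time of $R_j$. The increments $\sigma_j=\tau_j-\tau_{j-1}$ are independent.

*Step 1: hitting times are concentrated.* For $R_{s-1}\le r<R_s$, the expected time to go from $r$ to $r+1$ is $(M_0+\dots+M_r)/\gamma_r\le8\ell_s$. Hence, for such $r$ and $s\le j$,
$$\mathbb E_r\tau_j\le8(j-s+1)\ell_j^2.$$
In particular $\mathbb E\sigma_j\le8\ell_j^2$.

Starting from $R_{j-1}$, the expected number of visits to $r$ before hitting $R_j$ is
$$M_r\sum_{i=\max(r,R_{j-1})}^{R_j-1}\gamma_i^{-1}\le4\cdot2^{s-j}\ell_j.$$
Using $\sigma^2\le2\sum_{0\le t<\sigma}(\sigma-t)$ and the Markov property, we obtain
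$$\mathbb E\sigma_j^2\le2\sum_{s\le j}\ell_s\cdot4\cdot2^{s-j}\ell_j\cdot8(j-s+1)\ell_j^2\le256\,\ell_j^4.$$

Put $\theta=\mathbb E\tau_j\le8j\ell_j^2$. By (13), $\ell_{j+1}\le4\ell_j$. So $\tau_{j-1}$ and $\tau_{j+1}$ have means within $C\ell_j^2$ of $\theta$, and variances at most $Cj\ell_j^4$. Let $W=C_0\sqrt j\,\ell_j^2$ with $C_0$ a large absolute constant. Chebyshev's inequality gives
$$\Pr(\tau_{j-1}\le\theta-W)\le\tfrac1{32},\qquad\Pr(\tau_{j+1}\le\theta+W)\ge\tfrac12.\tag{14}$$

*Step 2: escape.* From $R_{j+1}$, the probability of never hitting $R_j$ is a ratio of resistances. By (13) it is
$$\frac{\ell_{j+1}2^{-j-1}}{\sum_{i>j}\ell_i2^{-i}}\ge\frac1{\sum_{k\ge0}2(k+1)2^{-k}}=\frac18.\tag{15}$$

*Step 3: a large current through each level.* Fix $r$ with $R_{j-1}<r\le R_j$. Write $y^-$ for the parent of $y$, and put $F(t)=\Pr(Y_t\ge r,\ Y_{t+1}\ge r)$. Then
$$\begin{aligned}J_t:=\sum_{y\text{ at depth }r}\nabla h_t(y,y^-)&=\Pr(Y_t=r-1,\,Y_{t+1}=r)-\Pr(Y_{t+1}=r,\,Y_{t+2}=r-1)\\&=F(t+1)-F(t).\end{aligned}$$

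Let $t_-=\max\{0,\lfloor\theta-W\rfloor\}$ and $t_+=\lceil\theta+W\rceil\le Cj\ell_j^2$. By (14) and $F(0)=0$, we have $F(t_-)\le\frac1{32}$. By (14), (15) and the strong Markov property, $F(t_+)\ge\frac1{16}$. So some $t<t_+$ has $J_t\ge c/W$.

Now $h_t$ is the sum of $h_s-h_{s-q}$ over $s\le t$ with $s\equiv t\pmod q$. If $T\ge t_+$, the pairs $(y,y^-)$ with $y$ at depth $r$ therefore contribute at least $J_t\ge c/W$ to $\Psi_T(o)$. Sum over the $\ell_j$ choices of $r$, and then over $j$. ∎

**Proof of Theorem 3(b).** The hypotheses make $\omega$ continuous, strictly increasing and unbounded. Let $\eta$ be its inverse. Then $\eta(j)/j$ is nondecreasing and at least $1$, and $\eta(j)/j^2$ is nonincreasing.

Take $\ell_j=\lceil\eta(j)/j\rceil\le2\eta(j)/j$. This sequence is nondecreasing and satisfies (13). Moreover,
$$R_j\ge\sum_{i\le j}i\,\frac{\eta(j)}{j^2}\ge\frac{\eta(j)}2.$$

*Growth.* A ball of radius $r$ lies within $2r$ generations below a single vertex. Suppose this range of depths contains $b\ge2$ of the numbers $R_1,R_2,\dots$. Since the $\ell_j$ are nondecreasing, $R_{b-1}\le2r$. Hence $b\le1+\omega(4r)\le1+4\omega(r)$, and this bound is trivial for $b\le1$. The ball has at most $3(2r+1)2^b$ vertices. As $\omega(r)\ge\sqrt r$, we get $v(r)\le C\omega(r)$.

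*Divergence.* We have
$$\infty=\sum_r\frac{\omega(r)^{3/2}}{r^2}\le C\sum_r\frac1{r^2}\sum_{j\le\omega(r)}\sqrt j\le C\sum_j\frac{\sqrt j}{\eta(j)}\le C\sum_j\frac1{\sqrt j\,\ell_j}.$$
By Lemma 10, $\Psi(o)=\infty$. The tree is leafless, so Theorem 4 applies. ∎

**Proof of Theorem 1(b).** With $\ell_j\equiv1$ the tree is $3$-regular. Lemma 10 gives $\Psi_R(o)\ge c\sqrt R$ for $R\ge C$.

Take two copies of the ball $B(o,R)$ in this tree. Join their leaves by a cycle that alternates between the copies. The result is a connected cubic bipartite graph on $2(3\cdot2^R-2)$ vertices.

In this graph, $\Psi_R(o)$ has the same value as in the tree. The ball $B(o,R-1)$ is exposed: given a nonempty subset, take a child of one of its deepest vertices. Proposition 9 gives deviation at least $c\sqrt R$ in both versions.

For $d=3k$, replace each vertex by $k$ copies and each edge by $K_{k,k}$. In the cyclic orders, replace each port to a neighbour by $k$ consecutive ports to its copies. Replace each loop port by $k$ consecutive loop ports. Start each rotor at the beginning of the corresponding block, and give each copy of $y$ exactly $kX_0(y)$ chips.

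By induction, each copy of $y$ holds $kX_t(y)$ chips at time $t$. The linear process scales in the same way. The deviation is therefore at least $ck\sqrt R$, which has order $d\sqrt{\log(n/d)}$. ∎

**Proof of Theorem 2(b).** Take the $N$-cycle with two loops at each vertex, and let $T=\lfloor N/2\rfloor-1$. The arc $B(x,T-1)$ is exposed. Up to time $T$, the walk agrees with the lazy walk on $\mathbb Z$ started at $0$.

For $1\le t\le T$, test against the function $y\mapsto\cos(y/\sqrt t)$. It is an eigenfunction on $\mathbb Z$ with eigenvalue $\lambda=\cos^2\bigl(1/(2\sqrt t)\bigr)$. Therefore
$$\|h_t-h_{t-1}\|\ge(1-\lambda)\lambda^{t-1}\ge c/t.$$
So $\Phi_T(x)\ge c\log N$, and Proposition 9 proves the claim for $d=2$.

For $d=2k$, again replace vertices by $k$ copies and edges by $K_{k,k}$, and give each copy $k$ times the original load. Since $\lfloor kX/4k\rfloor=\lfloor X/4\rfloor$, all later loads and deviations are multiplied by $k$. ∎
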